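\documentclass[12pt]{article}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\dd{\mathinner{\ldotp\ldotp}}
\def\per{\mathit{per}}
\def\lce{\mathit{lce}}

\title{Searching for repetitions in linear time\\ and polylogarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that square-freeness of a read-only word of length $n$ over any
linearly ordered alphabet can be tested deterministically in $O(n)$ time with
$(\log n)^{O(1)}$ words of working memory. Within the same bounds we find the
leftmost occurrence of every run. For these alphabets, linear time was
previously achieved with linear memory (Ellert and Fischer, 2021), and small
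memory with $O(n\log n)$ time (G\k{a}sieniec, Kolpakov and Potapov, 2005).

The method extends to the maximal {\em $\alpha$-gapped repeats} studied by
(Crochemore, Kolpakov and Kucherov, 2015). Over an integer alphabet, their
leftmost occurrences are found in $O(\alpha n)$ time and $(\alpha\log n)^{O(1)}$
space. All $S$ occurrences are obtained in the same time with $O(S)$ additional
space. The main tool is a relaxed Lempel--Ziv factorization which is computed
without any index of the word.
\end{abstract}

\section{Introduction}

\paragraph{Notation and basic definitions.}
Throughout the paper, $w=w[1]\ldots w[n]$ is the input word and
$\nu=\lceil\log_2(n+1)\rceil$. We write $[i,j)$ for the interval of positions
$i,\ldots,j-1$ and $w[i\dd j)$ for the factor it carries. A factor taken
together with its position is a {\it segment}. A word occurs at {\it offset} $o$
of a word $v$ if it is a prefix of what remains of $v$ after deleting the first
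$o$ letters. The least period of $v$ is denoted by $\per(v)$, and the
{\it exponent} of $v$ is $|v|/\per(v)$. A {\it square} is a nonempty word of the
form $uu$. A {\it run} is a segment of exponent at least $2$ whose least period
does not extend to either neighbouring letter.

A {\it repeat} is a triple $(i,p,c)$ with $p,c\ge1$ and
$w[i\dd i+c)=w[i+p\dd i+p+c)$. These two segments are its {\it left} and
{\it right copies}, $p$ is its {\it period}, and $[i,i+p+c)$ is its {\it span}.
The repeat is {\it maximal} if
\begin{enumerate}
\item $i=1$ or $w[i-1]\ne w[i+p-1]$,
\item $i+p+c=n+1$ or $w[i+c]\ne w[i+p+c]$.
\end{enumerate}
The interval $[i-1,i+p+c+1)$ is called the {\it extended span}. The repeat is
{\it $\alpha$-gapped} if $p\le\alpha c$. As in~\cite{IK}, we allow the copies to
overlap. Thus the runs are exactly the spans of the maximal $1$-gapped repeats.
A maximal repeat is {\it leftmost} if no maximal repeat starting earlier has the
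same period and carries the same word on its span.

We use the word RAM with $\Theta(\log n)$-bit words. The input is read-only, the
output is a write-only stream, and space is the number of words of working
memory. Over an {\it ordered alphabet}, the only access to the input is the
three-way comparison of two of its letters. Over an {\it integer alphabet},
letters are integers fitting in a machine word. We never assume that several
letters can be read at once.

\paragraph{Squares and runs.}
Deciding whether a word contains a square is one of the oldest problems of text
algorithms. Main and Lorentz~\cite{ML} solved it in $O(n\log n)$ time, and showed
that this is optimal when letters can only be tested for equality. For a fixed
alphabet, Crochemore~\cite{Cro86} obtained linear time by means of a
factorization of Lempel--Ziv type. The same factorization gives the leftmost
runs~\cite{Main} and then all runs~\cite{KK} in linear time. Another approach,
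through Lyndon words, was introduced in~\cite{Runs}. It led Ellert and
Fischer~\cite{EF} to a linear-time algorithm for every ordered alphabet, which
answered a question of Breslauer~\cite{Bre}. Unordered alphabets of a given size
were settled in~\cite{EGG}.

\paragraph{Gapped repeats.}
Maximal $\alpha$-gapped repeats were introduced in~\cite{KPPK}. Crochemore,
Kolpakov and Kucherov~\cite{CKK} proved that there are $O(\alpha n)$ of them and
computed them in $O(\alpha n)$ time for a fixed alphabet (see also~\cite{Tan}).
Gawrychowski et al.~\cite{GIIKM} independently obtained these bounds, with an
algorithm for integer alphabets, and the constant was later improved
in~\cite{IK}. The related problem of finding the factors of largest exponent is
treated in~\cite{BCT}.

\paragraph{Small working space.}
The linear-time algorithms above store a suffix tree, a Lyndon array or a
similar structure whose size is linear in $n$. For pattern matching, in
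contrast, linear time and constant space have long been known to be
compatible~\cite{GS,CP}. G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP} studied the
corresponding question for repetitions. They found all runs in constant space
and $O(n\log n)$ time, and, for a fixed alphabet, in $O(n)$ time and $o(n)$
space. The general deterministic tools for small space do not close this gap.
For example, the index of Kosolobov and Sivukhin~\cite{KS} for longest common
extensions over an integer alphabet takes $O(n\log_b n)$ time to build in
$O(b)$ space, which is linear only for $b=n^{\Omega(1)}$. To our knowledge, no
linear-time test of square-freeness in polylogarithmic space was known in our
model, and none in sublinear space for ordered alphabets.

\paragraph{Our results.}
We give a deterministic algorithm that outputs a set of maximal $\alpha$-gapped
repeats containing all the leftmost ones, in space $(\alpha\log n)^{O(1)}$
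(Theorem~\ref{main}). For $\alpha=1$ it runs in $O(n)$ time over any ordered
alphabet. So testing square-freeness, finding the first or the longest square,
and finding all distinct runs take linear time and polylogarithmic space. For
general $\alpha$ it runs in $O(\alpha n)$ time over an integer alphabet, which
is the time that \cite{CKK,GIIKM} achieve with unrestricted memory. The complete
list of the $S$ maximal repeats can be recovered in the same time with $O(S)$
further words (Corollary~\ref{complete}).

The difficulty is that the length of a repeat has $\log n$ possible orders of
magnitude, and examining one of them in small space costs a pass over the word.
The Lempel--Ziv factorization avoids this cost, since nothing needs to be
examined inside a phrase that is a copy of earlier text. However, it is computed
with an index. We replace it by a factorization into {\em zones}. Apart from a few
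letters, a zone is a concatenation of polylogarithmically many copies. Each zone
is obtained from the previous one by searching for short samples taken at only
$O(\alpha\log n)$ places of the word (Section~\ref{algorithm}). We show that every
long repeat meets a zone whose length is at least a constant fraction of its copy
length. It then remains to examine about $\log\log n$ orders of magnitude around
each zone, and we do this in a single linear-time step (Section~\ref{window}).

The plan of finding repeats at phrase boundaries and copying the others comes
from~\cite{Cro86,Main,KK}. A different relaxation of the Lempel--Ziv
factorization is used for square detection in~\cite{EGG}, and a randomized
small-space approximation through multiple pattern matching is given
in~\cite{FGGK}. Sampling the word at multiples of powers of two is a familiar
device for finding repeats, used for example in~\cite{GKP,CKK}. Further
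borrowings are indicated where they occur.

\section{Preliminaries}

We assume that $\alpha$ is a positive integer. For other values, one uses
$\lceil\alpha\rceil$ and discards the unwanted repeats. We rely on the following
published results.

\begin{theorem}\label{known}
Let $v$ be a word of length $N$.
\begin{enumerate}
\item[(a)] $v$ has at most $13\alpha N$ maximal $\alpha$-gapped
repeats~\cite{IK}.
\item[(b)] Over an ordered alphabet, the runs of $v$ can be computed in $O(N)$
time~\cite{EF}.
\item[(c)] If the letters of $v$ belong to $\{1,\ldots,N\}$, its maximal
$\alpha$-gapped repeats with $p>c$ can be computed in $O(\alpha N)$
time~\cite{GIIKM}.
\item[(d)] The occurrences in $v$ of a pattern of length at most $N$ can be
listed from left to right in $O(N)$ time and $O(1)$ space~\cite{GS,CP}.
\end{enumerate}
All these algorithms are deterministic.
\end{theorem}

By the theorem of Fine and Wilf~\cite{FW}, a word of length at least $p+q$ with
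periods $p$ and $q$ has period $\gcd(p,q)$. We use its standard consequences
without further mention. A factor of $v$ of length at least $2\per(v)$ has least
period $\per(v)$. Distinct runs with least periods $q,q'$ overlap by fewer than
$q+q'$ letters. If occurrences of $v$ start at distance at most $|v|/2$, then
they lie in one run of period $\per(v)$ and their distance is a multiple of
$\per(v)$.

Call a word $v$ {\it sparse} if $\per(v)>|v|/4$. Two occurrences of a sparse word
$v$ start more than $|v|/4$ positions apart.

\begin{proposition}\label{sparse}
Let $\tau\ge4$ be a power of two.
\begin{enumerate}
\item[(a)] In $O(\tau)$ time and $O(1)$ space one can test whether a factor of
length $\tau$ is sparse, and compute its least period if it is not.
\item[(b)] Suppose that $w[a\dd a+\tau)$ has least period $q\le\tau/4$, and let
$z\ge a+\tau$ be the first position with $w[z]\ne w[z-q]$. Then the factor of
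length $\tau$ whose last position is $z$ is sparse. The symmetric statement
holds on the left.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If the factor has least period $q\le\tau/4$, then $q$ is the least positive
offset at which its first half occurs in it. We find that offset by
Theorem~\ref{known}(d) and check whether it is a period not exceeding $\tau/4$.

(b) Suppose that this factor has a period $q'\le\tau/4$. Its first $\tau-1$
letters have periods $q$ and $q'$, hence period $\gcd(q,q')$. Then
$w[z]=w[z-q']=w[z-q]$, a contradiction.
\end{proof}

Consequently, the leftmost sparse factor of length $\tau$ starting at or after
position $a$ is found in constant space, in time proportional to the distance
from $a$ to its end. Also, a segment of length at least $\tau$ without sparse
factors of length $\tau$ has a period at most $\tau/4$. In particular, a sparse
word of length $2\tau$ contains a sparse factor of length $\tau$.

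\section{Long repeats in a window}
\label{window}

In this section we show how to find, in time linear in the length $N$ of a
segment, all its repeats with copies of length at least $N/M$. The space is
polynomial in $M$ and $\nu$. Only letter comparisons are used.

\subsection{Searching for several patterns}

The first step is to search for $d$ patterns at the cost of one. As in
time-space optimal string matching~\cite{GS}, we keep only the large overlaps
between patterns and read the text again when an overlap is small.

\begin{lemma}\label{match}
Suppose we are given at most $d$ sparse factors of $w$, called patterns, all of
the same length $\tau$. Let $t=d\nu$ and assume $\tau\ge8t$. Then all their
occurrences in a segment $T$ of length $N$ can be reported in time
$O(N+t^4\tau)$ and space $O(t^2)$.
\end{lemma}

\begin{proof}
{\it Candidates.} We first produce a short list of pairs $(x,P)$ which includes
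every occurrence, at position $x$, of a pattern $P$.

Consider the factors of length $2t$ at offsets $0,\ldots,t-1$ of the patterns.
There are at most $dt$ of them. We sort them and prepare the binary search of
Manber and Myers~\cite{MM}, which locates a word of length $2t$ in the list in
time $O(t+\log(dt))=O(t)$. For each word $G$ of the list and each pattern $P$
containing $G$ at an offset below $t$, we store the following data. If there is
one such offset, we store it. If there are several, then $q=\per(G)<t$ and all
these occurrences lie in one run of $P$ of period $q$. We store $q$ and the
interval $[s,s')$ of offsets occupied by this run. Since $P$ is sparse and
$q<\tau/4$, we have $s>0$ or $s'<\tau$. Naive computation of all this takes
$O(t^5+t^2\tau)$ time.

Now take in turn each multiple $y$ of $t$ such that $G=w[y\dd y+2t)$ lies in $T$,
and look $G$ up. If $P$ occurs at $x$ with $y-t<x\le y$, then $G$ occurs at offset
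$y-x$ of $P$. When a single offset is stored for $G$ and $P$, it determines $x$.
Otherwise, let $[u,u')$ be the run of $T$ of period $q$ that contains $G$. Then
$x=u-s$ if $s>0$, and $x=u'-s'$ if $s'<\tau$. So we get at most $2d$ candidates
for each $y$. We keep those for which $y-t<x\le y$ and the pattern fits in $T$,
and sort them by $x$, in $O(t)$ time.

The run $[u,u')$ is computed by scanning, unless $G$ lies in the run computed
last. Thus no run is scanned twice. There are $O(N/t)$ scanned runs and they
overlap by fewer than $2t$ letters, so their total length is $O(N)$. Hence the
candidates are produced in order of position in $O(N)$ time, and there are
$O(dN/t)=O(N/\nu)$ of them.

\smallskip
{\it Overlaps.} For an ordered pair $(P_0,P)$ of patterns, let $f(o)$ be the
length of the longest prefix of $P$ that occurs at offset $o$ of $P_0$. We build
a table which decides, in $O(\nu)$ time, whether $f(o)\ge h$ for any given $o,h$
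with $4o<h\le\tau$.

We store $f(0)$. For each $k\ge0$ with $2^{k+2}\le\tau$, let $V$ be the prefix of
$P$ of length $2^{k+2}$, and find the offsets in $[2^k,2^{k+1})$ at which $V$
occurs in $P_0$. For any other offset $o$ in this range, $f(o)<2^{k+2}\le4o$ and
the answer is negative. If there is one occurrence, we store its offset and its
value of $f$. If there are several, their offsets form an arithmetic progression
with difference $q=\per(V)$, inside one run of $P_0$. Suppose that this run ends
just before offset $E_0$, and let $E$ be the length of the longest prefix of $P$
with period $q$. For $o$ in the progression,
\[
f(o)=\min(E_0-o,\,E)\qquad\mbox{unless } E_0-o=E .
\]
We store the progression, $E_0$, $E$ and the one exceptional value of $f$. By
Theorem~\ref{known}(d), each triple $(P_0,P,k)$ takes $O(\tau)$ time and $O(1)$
words. The totals are $O(d^2\nu\tau)$ time and $O(d^2\nu)$ space.

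\smallskip
{\it Verification.} We maintain positions $x_0\le e$ and a pattern $P_0$ such that
$w[x_0\dd e)$ is a prefix of $P_0$. Initially $x_0=e$ is the first position of
$T$. Let $(x,P)$ be the next candidate, and put $o=x-x_0\ge0$ and $h=e-x$.
\begin{itemize}
\item If $h\le4o$, we set $e=x$.
\item If $h>4o$, we ask whether $f(o)\ge h$. If not, then $w[x\dd e)$ is not a
prefix of $P$, and we discard the candidate.
\end{itemize}
Unless the candidate was discarded, $w[x\dd e)$ is now a prefix of $P$. We set
$(x_0,P_0)=(x,P)$ and advance $e$ as long as the text agrees with $P$. If $e$
reaches $x+\tau$, we report an occurrence.

The quantity $e+4x_0$ does not decrease during the treatment of a candidate,
since in the first case it changes by $4o-h\ge0$. Each successful letter
comparison increases it by one. So there are at most $5N$ successful comparisons,
and the remaining work is $O(\nu)$ per candidate.
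\end{proof}

\subsection{Longest common extensions}

For positions $i,j$ of a segment $W$, let $\lce(i,j)$ be the length of the
longest common prefix of the suffixes of $W$ starting at $i$ and $j$. The next
lemma uses the principle of synchronizing and partitioning sets~\cite{KeK,BGP}:
equal factors are cut at the same places. We can afford polynomially many more
cuts than these constructions use, and this lets us take the cuts directly from
Lemma~\ref{match}.

\begin{lemma}\label{lce}
Let $W$ be a segment of length $N$ and let $Q\ge2$. In time $O(N)+(Q\nu)^{O(1)}$
and space $(Q\nu)^{O(1)}$ one can build a structure that computes any value
$\lce(i,j)$ in time $O(N/Q)+(Q\nu)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $t=Q\nu$. If $N<16t^5$, we answer queries by direct comparison. Otherwise let
$b=\lceil N/Q\rceil$ and let $\tau$ be the largest power of two not exceeding
$N/t^4$. Then $8t\le\tau\le b$.

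Divide $W$ into at most $Q$ blocks of $b$ positions, the last one possibly
shorter. For each block, take the leftmost sparse factor of $W$ of length $\tau$
that starts in the block. If there is none, call the block {\it empty}. This
takes $O(b)$ time per block. By Proposition~\ref{sparse}, a union of consecutive
empty blocks has a period at most $\tau/4$, provided its length is at least
$\tau$.

Using Lemma~\ref{match}, find all occurrences in $W$ of the chosen factors, in
$O(N)$ time. Their start positions are called {\it cuts}, and so is the position
following $W$. There are $O(QN/\tau)=t^{O(1)}$ cuts. A block without cuts is
empty. Moreover,
\begin{equation}\label{sync}
\mbox{if } 0\le z\le\lce(i,j)-\tau,\mbox{ then } i+z \mbox{ is a cut if and only if }
j+z \mbox{ is.}
\end{equation}

The segments between consecutive cuts are called {\it fragments}. We classify
them by equality as follows. Start with the classes of fragments of equal length,
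and scan the members of a class in parallel, comparing each letter with the
corresponding letter of one fixed member. When a comparison fails, split the
class by comparing all pairs of current letters. There are fewer splits than
fragments, and the fragments are disjoint. So the time is $O(N)+t^{O(1)}$.

We claim that if no cut lies strictly between $i$ and $i+h$, then
$\min(h,\lce(i,j))$ can be computed in time $O(b)+t^{O(1)}$. First compare up to
$\min(h,5b)$ letters directly. Suppose that this does not give the answer. By
(\ref{sync}), there is no cut among the $4b$ positions following $i$, nor among
those following $j$. Hence $[i+b,i+3b)$ and $[j+b,j+3b)$ lie in maximal unions of
empty blocks, say $[u,v)$ and $[u',v')$. These two unions have periods at most
$\tau/4$ and share an aligned factor of length $2b$. Therefore
$\lce(i,j)\ge h'$, where $h'=\min(v-i,v'-j)$. We skip these $h'$ letters and
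resume direct comparison. For some $z$ with $h'\le z\le h'+b$, one of $i+z$ and
$j+z$ is a cut. If $z<h$, then $i+z$ is not a cut, and $\lce(i,j)<z+\tau$ by
(\ref{sync}). In either case at most $b+\tau$ further comparisons are needed.
This proves the claim.

To answer a query, use the claim to advance $i$ and $j$ together until a mismatch
is found or $i$ is a cut. Then, as long as $i$ and $j$ are cuts starting equal
fragments, skip these fragments. When this stops inside $W$, let $h$ be the
distance from $i$ to the next cut. By (\ref{sync}) we have $\lce(i,j)<h+\tau$. One
more use of the claim and at most $\tau$ direct comparisons complete the query.
\end{proof}

Applied to the mirror image of $W$, the lemma also gives longest common
extensions to the left.

\subsection{Computing long repeats}

A {\it progression} is a set of repeats $(i,p,c)$ whose three coordinates are
affine functions of an integer ranging over an interval. A single repeat is a
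progression. From a progression, the members that satisfy a fixed number of
linear inequalities can be listed in constant time plus constant time per
member. Our treatment of periodic copies by progressions follows~\cite{CKK}.

\begin{lemma}\label{long}
Let $W$ be a segment of length $N$ and let $M\ge2$. In time $O(N)+(M\nu)^{O(1)}$
and space $(M\nu)^{O(1)}$ one can partition the maximal repeats of the word $W$
with $c\ge N/M$ into $(M\nu)^{O(1)}$ progressions.
\end{lemma}

\begin{proof}
Put $d=6M$ and $t=d\nu$. If $N<16t^5$, we try all periods in quadratic time.
Otherwise let $L=N/M$, and let $\tau$ be the largest power of two not exceeding
$N/t^4$. Then $8t\le\tau\le L/2$. We shall ask $O(dt^4)$ extension queries. By
Lemma~\ref{lce} with $Q=dt^4$, they take $O(N)+t^{O(1)}$ time altogether.

Consider the factors of length $\tau$ whose offsets in $W$ are multiples of
$\lfloor L/2\rfloor$, and call them {\it grid factors}. There are at most $3M$ of
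them, and every segment of length at least $L$ contains one. A sparse grid factor
is taken as a pattern. Any other grid factor is extended by two queries to a run
of $W$, which we call a {\it grid run}. We then take as patterns the factor of
length $\tau$ that ends one letter after the run and the one that starts one
letter before it, when they exist. By Proposition~\ref{sparse}, we obtain at most
$d$ patterns, all sparse. We distinguish two kinds of maximal repeats with
$c\ge L$.

Suppose first that the copies have no period at most $\tau/4$. The left copy
contains a grid factor. If this factor is not sparse, the copy is not contained
in its grid run. In both cases the copy contains one of the chosen patterns, at
the position where it was chosen. We find all $O(dN/\tau)=O(dt^4)$ occurrences of
the patterns by Lemma~\ref{match}. Each pattern and each later occurrence of it
are extended to a maximal repeat by two queries. After removing duplicates and
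repeats with $c<L$, we have exactly the repeats of the first kind.

Suppose now that the copies have least period $q\le\tau/4$. Then the left and
right copies lie in uniquely determined grid runs $[u,v)$ and $[u',v')$, possibly
equal, both of least period $q$. Fix such a pair of runs. The shifts $p$ that
bring their periodic extensions into agreement form one residue class modulo
$q$, or do not exist. We determine this class in $O(\tau)$ time by searching for
the first $q$ letters of one run in the first $2q$ letters of the other. For
$p>0$ in the class, the only possible left copy is
\[
[\,\max(u,u'-p),\ \min(v,v'-p)\,),
\]
and we require its length to be at least $L$. If $p\ne u'-u$ and $p\ne v'-v$, this
gives a maximal repeat, because at each end one run stops while the other
continues. For the two exceptional shifts we test maximality directly. On each of
the at most three remaining ranges of $p$, the start and the length of the copy
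are affine in $p$. So each pair of grid runs gives $O(1)$ progressions. The total
time for this kind is $O(M^2\tau)+t^{O(1)}=O(N)+t^{O(1)}$.
\end{proof}

\section{Computing maximal $\alpha$-gapped repeats}
\label{algorithm}

\subsection{Computing the factorization}

We divide $w$, from left to right, into intervals called {\it zones}. Each zone
contains some disjoint {\it copy pieces}. A copy piece is an interval $[u,v)$
given with a shift $q$, $0<q<u$, such that $w[z]=w[z-q]$ for all $z$ in $[u,v)$.
Positions outside the copy pieces are {\it literal}.

\subsubsection*{(i) Parameters}

Put $d=19\alpha\nu$ and $t=d\nu$. Let $K$ be the least power of two with
$K\ge t^4$, let $R=10dK$, and let $B$ be the least power of two with $B\ge R\nu$.
All these numbers are $(\alpha\nu)^{O(1)}$, and $B/K\ge8t$. The {\it weight}
$\omega(a)$ of a position $a$ is the largest power of two dividing $a$. Note that
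\begin{equation}\label{weights}
\sum_{a=1}^{n}\omega(a)\le n\nu .
\end{equation}

\subsubsection*{(ii) Passing from one zone to the next}

The first zone consists of the first $\min(B,n)$ positions, all literal. Every
zone except the last will have length at least $B$. Let $Z=[x,y)$ be the latest
zone, with $y\le n$, and put $\ell=y-x$. We construct the next zone in three
steps.

\begin{enumerate}
\item {\it Landmark.} The {\it landmark} of $Z$ is the position $a$ of $Z$ of
largest weight. As $\ell\ge B$, we have $\omega(a)\ge B$. Put $L=\omega(a)/K$. Find
the leftmost sparse factor of length $L$ starting at or after $a$, and let $r$ be
the position following it. If there is no such factor, put $r=n+1$.

If the factor exists, choose inside it a chain of {\em nested} sparse segments of
lengths $L,L/2,\ldots,B/K$. These are the {\it samples} of $a$. Store $a$ with
the positions of its samples. Then delete every stored landmark $a'$ such that
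$a'+18\alpha\,\omega(a')<x$.

\item {\it Search.} Let $\tau$ be the largest power of two not exceeding
$\ell/K$. Take the samples of length $\tau$ of the stored landmarks, and find
their occurrences in the part of $w$ within $[x-\tau,y+\tau)$. An occurrence at
$z$ of a sample starting at $z'$ yields the {\it shift} $z-z'$. Keep the shifts
$p$ with $0<p<y$.

\item {\it Extension.} Put $e_0=\min(n+1,\max(y+B,a+L))$ and $e=\max(e_0,r)$. If
$r-1>e_0$, then $w[a\dd r-1)$ has a period $q\le L/4$, found in Step~1, and we
declare $[e_0,r-1)$ a copy piece with shift $q$.

Now take the kept shifts $p$ one after another, in any order. For each of them,
increase $e$ as long as $e\le n$ and $w[e]=w[e-p]$. The positions passed, if any,
form a copy piece with shift $p$. The next zone is $[y,e)$, with the final value
of $e$.
\end{enumerate}

Observe that a shift is never checked at the place where it was found. It is
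tried only from the current value of $e$. Thus every successful comparison
lengthens the new zone, whether or not the shift belongs to a long repeat.

\begin{lemma}\label{zones}
The zones and their copy pieces are produced from left to right in $O(n)$ time
an $(\alpha\nu)^{O(1)}$ space. A zone has at most $R$ copy pieces, and there are
at most $n/\nu$ copy pieces in all. The literal positions of the zone following
the one with landmark $a$ form at most two intervals, of total length at most
$B+\omega(a)/K+1$.
\end{lemma}

\begin{proof}
After Step~1, the stored landmarks of a given weight, other than $a$, number at
most $18\alpha$. So at most $d$ landmarks are stored. Since $a\in Z$ and $r$ does
not exceed the end of the next zone, the time of Step~1 is linear in the lengths
of these two zones, plus $O(d\nu)=O(B)$ for updating the stored data. The nested
samples cost $O(L)$ in total, as their lengths decrease geometrically.

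In Step~2 we have $\tau\ge B/K\ge8t$ and $t^4\tau\le\ell$, so Lemma~\ref{match}
takes $O(\ell)$ time. The samples are sparse and $\ell<2K\tau$. Hence each sample
has at most $4(\ell+\tau)/\tau+1\le9K$ occurrences, and there are at most $9dK$
shifts. Step~3 therefore creates at most $R$ pieces, and its time is $O(R)=O(B)$
plus the length of the new zone.

The first zone has no pieces and every other zone follows one of length at least
$B$. So the number of pieces is at most $Rn/B\le n/\nu$. Finally, the literal
positions of the new zone are those of $[y,e_0)$ and possibly $r-1$.
\end{proof}

\subsubsection*{(iii) Long repeats produce long zones}

We say that a repeat $(i,p,c)$ is of {\it class} $s$ if $2^s\le c<2^{s+1}$. The
following lemma is the reason for the construction.

\begin{lemma}\label{key}
If $2^s\ge8B$, then the span of every $\alpha$-gapped repeat of class $s$ meets a
zone of length at least $2^{s-3}$.
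\end{lemma}

\begin{proof}
Let $(i,p,c)$ be the repeat and put $u=2^{s-3}$, so that $u\ge B$ and
$8u\le c<16u$. Assume that all zones meeting the span are shorter than $u$.

Let $a$ be the least multiple of $u$ with $a\ge i$. Then $a<i+u$. The zone
containing $a$ has no other multiple of $u$, so $a$ is its landmark, and
$\omega(a)\ge u$. This zone ends before $a+u$. Hence the next zone starts in the
left copy and ends before $a+2u$. By Step~3, the value $r$ computed for $a$
satisfies
\[
r<a+2u<i+3u<i+c\le n .
\]
Therefore $a$ has samples, and all of them lie in the left copy.

Let $z$ be the first position of the shortest sample of $a$. As the samples are
nested, $z$ belongs to each of them. Let $Z=[x,y)$ be the zone containing $z+p$.
It meets the right copy, so $y-x<u$ and
\begin{equation}\label{early}
i+p<y<i+p+4u .
\end{equation}
In particular $Z$ is not the last zone. Since $z+p>a$, the landmark $a$ has been
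stored by the time Step~2 is performed for $Z$. It has not been deleted, because
\[
x\le z+p<a+2u+16\alpha u\le a+18\alpha\,\omega(a).
\]
The length $\tau$ chosen for $Z$ satisfies $B/K\le\tau\le u/K\le\omega(a)/K$. So
$a$ has a sample of length $\tau$. Its translate by $p$ is an occurrence of this
sample containing $z+p$, hence lying within $[x-\tau,y+\tau)$. Thus $p$ is among
the shifts kept in Step~2.

When Step~3 tries $p$, we have $e\ge y>i+p$. So $e$ is either in the right copy or
already past it, and after this trial $e\ge i+p+c$. By (\ref{early}), the zone
following $Z$ starts in the right copy and has length greater than $c-4u\ge4u$.
This contradicts our assumption.
\end{proof}

\subsection{Computing primary repeats}

A maximal repeat is {\it primary} if its extended span is not contained in a copy
piece. Suppose that the extended span of a maximal repeat $(i,p,c)$ lies in a
piece with shift $q$. Then $(i-q,p,c)$ is a maximal repeat carrying the same
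word. Hence every leftmost maximal repeat is primary, and it suffices to output
all the primary $\alpha$-gapped ones.

Put $M=200\alpha R$. Let $\Gamma=(\alpha\nu)^{O(1)}$ bound both the additive term
in the running time and the number of progressions in Lemma~\ref{long}, for this
value of $M$. Let $c_0$ be the least power of two with
$c_0\ge\max(8B,\nu\Gamma)$. We call a repeat {\it large} if $c\ge c_0$ and
{\it small} otherwise.

\subsubsection*{(i) Computing large repeats}

For each class $s$, put $\Delta_s=(\alpha+1)2^{s+1}$ and divide the positions of
$w$ into consecutive {\it cells} of length $\Delta_s$. The extended span of an
$\alpha$-gapped repeat of class $s$ has length at most $\Delta_s$. To {\it treat}
a cell means to output all maximal $\alpha$-gapped repeats of class $s$ that
start in it. For this we may work in any segment that contains the cell and
reaches $\Delta_s$ positions beyond it on each side, or reaches the end of $w$ on
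that side. Indeed, for the repeats concerned, maximality in that segment is the
same as maximality in $w$.

A position is {\it marked} if it is literal, or is the first or last position of
a copy piece. We process each zone $Z$ as soon as it has been constructed. Let
$\ell$ be its length. For every class $s$ with $c_0\le2^s\le8\ell$ we do the
following.
\begin{itemize}
\item[(A)] If $2^s\ge\ell/R$, we treat the cells that meet $Z$, and their two
neighbours.
\item[(B)] If $2^s<\ell/R$, we treat each cell that contains a marked position of
$Z$, and its two neighbours.
\end{itemize}
In each class, these groups of consecutive cells move from left to right. So by
remembering the last cell treated in each class, we avoid treating a cell twice.

\begin{lemma}\label{large}
This procedure outputs every large primary $\alpha$-gapped repeat. It outputs
only maximal $\alpha$-gapped repeats, each at most once. It can be carried out in
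$O(\alpha n)$ time and $(\alpha\nu)^{O(1)}$ space.
\end{lemma}

\begin{proof}
Take a large primary $\alpha$-gapped repeat of class $s$. By Lemma~\ref{key}, its
span meets a zone $Z$ of length $\ell\ge2^{s-3}$. The repeat starts in the cell of
any position of its extended span or in a neighbouring cell. So in case (A) it is
output. In case (B), take a position common to the span and $Z$. If it is
literal, it is marked. Otherwise it lies in a copy piece of $Z$ that does not
contain the extended span, and then the extended span contains the first or last
position of this piece. So the repeat is output in case (B) as well. The second
assertion is clear.

All classes of case (A) are handled by one application of Lemma~\ref{long}. For
these classes $\Delta_s\le32\alpha\ell$, so it is enough to take for $W$ the zone
extended by $96\alpha\ell$ positions on each side, within the limits of $w$. Then
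$|W|/M\le\ell/R$, so the lemma describes all the repeats we need. For each class,
the conditions on the start position, on $c$ and on $p/c$ are a fixed number of
linear inequalities. Apart from the output, the time is
$O(\alpha\ell+\nu\Gamma)$. This is $O(\alpha\ell)$, because $Z$ is processed only
if $8\ell\ge c_0$.

In case (B) we apply Lemma~\ref{long} separately for each cell, to a segment of
length at most $3\Delta_s\le M2^s$. Apart from the output, this takes
$O(\Delta_s+\Gamma)=O(\Delta_s)$ time. Let $L=\omega(a)/K$, where $a$ is the
landmark of the preceding zone, and let $L=0$ for the first zone. By
Lemma~\ref{zones} and the inequality $\Delta_s\ge B$, the marked positions of $Z$
meet $O(R+L/\Delta_s)$ cells. So class $s$ costs $O(R\Delta_s+L)$. Summing over
the classes with $2^s<\ell/R$ gives $O(\alpha\ell+L\nu)$.

The lengths $\ell$ add up to $n$. Distinct zones have distinct landmarks, so by
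(\ref{weights}) the terms $L\nu$ add up to at most $n\nu^2/K\le n$. By
Theorem~\ref{known}(a), the output takes $O(\alpha n)$ time. Finally, we only
store the data of the current zone, one index per class, and the memory used by
Lemmas~\ref{long} and~\ref{zones}.
\end{proof}

\subsubsection*{(ii) Computing small repeats}

Put $\Delta=(\alpha+1)c_0=(\alpha\nu)^{O(1)}$ and divide $w$ into cells of length
$\Delta$. For each cell, we compute all maximal $\alpha$-gapped repeats of the
segment formed by the cell and its two neighbours, and output the small ones that
start in the cell. These segments have total length $O(n)$, and each is short
enough for an algorithm with unrestricted memory.

The maximal repeats with $p\le c$ are obtained from the runs. A run with start
$i$, length $m$ and least period $q$ gives the repeats $(i,kq,m-kq)$ with
$1\le k\le m/(2q)$, and there are no others. By Theorem~\ref{known}(a,b), this
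takes linear time over any ordered alphabet. For $\alpha=1$ nothing else is
needed.

For $\alpha>1$ we replace the letters of the segment by their ranks and apply
Theorem~\ref{known}(c). Over an ordered alphabet, ranking takes
$O(\log\Delta)=O(\alpha+\log\log n)$ time per letter. Over an integer alphabet, we
use the deterministic search structure of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. On
a set of $m$ machine words of $\Omega(\log n)$ bits, it supports insertions and
rank queries in time $O(1+\log m/\log\log n)$ and linear space. Ranking then takes
$O(1+\log\alpha)$ time per letter.

Together with Lemmas~\ref{zones} and~\ref{large}, this proves our main result.

\begin{theorem}\label{main}
Given a read-only word of length $n$ and $\alpha\ge1$, a deterministic algorithm
using $(\alpha\log n)^{O(1)}$ words of memory outputs, without duplicates, a set
of maximal $\alpha$-gapped repeats that contains all the leftmost ones. Its
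running time is
\begin{itemize}
\item $O(n)$ over any ordered alphabet, if $\alpha=1$;
\item $O(\alpha n)$ over an integer alphabet;
\item $O(\alpha n+n\log\log n)$ over any ordered alphabet.
\end{itemize}
\end{theorem}

\subsection{Consequences}

\begin{corollary}\label{squares}
Over any ordered alphabet, the following tasks take $O(n)$ time and
$(\log n)^{O(1)}$ space, deterministically: testing square-freeness, finding the
square that ends first, finding a longest square, and listing runs so that each
word occurring as a run is represented by its leftmost such occurrence.

For fixed $\beta>1$, the same bounds suffice to decide whether some factor has
exponent at least $\beta$, and if so to compute the largest exponent. This holds
over ordered alphabets for $\beta\ge2$, and over integer alphabets for all
$\beta>1$.
\end{corollary}

\begin{proof}
A square $uu$ extends to a maximal repeat with $p=|u|\le c$. Conversely, a maximal
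repeat $(i,p,c)$ with $p\le c$ spans a run and begins with a square of length
$2p$. Passing to the leftmost repeat with the same period and the same word
preserves $p$ and $c$ and does not increase $i$. So for $\alpha=1$ the spans in
the output form the required list of runs, and the other answers are obtained by
minimizing $i+2p$ or maximizing $2p$ over the output stream.

For the second part, take $\alpha=\lceil1/(\beta-1)\rceil$. A factor of exponent
$\gamma\ge\beta$ extends to a maximal $\alpha$-gapped repeat with
$1+c/p\ge\gamma$, and the span of any repeat has exponent at least $1+c/p$. So it
suffices to maximize $1+c/p$ over the output.
\end{proof}

The repeats that are not output can be copied from earlier ones, as in~\cite{KK}.

\begin{corollary}\label{complete}
All maximal $\alpha$-gapped repeats of $w$ can be computed within the time bounds
of Theorem~\ref{main}, in space $O(S)+(\alpha\log n)^{O(1)}$, where $S$ is their
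number.
\end{corollary}

\begin{proof}
Store the output $\Lambda$ of the algorithm, which contains all primary
$\alpha$-gapped repeats, and sort it by the key $(i,p+c,p)$. If
$|\Lambda|\le n/\nu$, use merge sort. Otherwise use radix sort with $O(\sqrt n)$
counters. In both cases the time is $O(\alpha n)$ and the space is $O(S)$.

Now generate the copy pieces again. For $i=1,\ldots,n$, build the list
$\Lambda_i$ of all maximal $\alpha$-gapped repeats starting at $i$, in the same
order, and append it to a growing array if it is nonempty. If $i-1$ lies in no
copy piece, all these repeats are primary and we take them from $\Lambda$. Suppose
that $i-1$ lies in a piece $[u,v)$ with shift $q$. The repeats with $p+c\ge v-i$
are primary. Those with $p+c<v-i$ are exactly the translates of the members of
$\Lambda_{i-q}$ satisfying the same inequality, and these form a prefix of
$\Lambda_{i-q}$. To reach $\Lambda_{i-q}$, we perform one binary search in the
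array at the start of each piece and then move a pointer to the right. There are
at most $n/\nu$ pieces, so this phase takes $O(n+S)$ time.
\end{proof}

\section{Conclusions}

Linear-time detection of squares and of gapped repeats does not need an index of
the word: polylogarithmic memory is enough. For squares and runs, the assumption
that the alphabet is ordered cannot be dropped, by the lower bound
of~\cite{ML}.

We have not tried to reduce the exponent of $\log n$ in the space bound, and the
one given by our proof is large. Our factorization keeps a landmark for each order
of magnitude, so it does not lead to constant space. Whether square-freeness can
be tested in linear time and constant space remains open.

A second question concerns the complete list of runs. Corollary~\ref{complete}
reads its own output, and so uses memory proportional to it. If the output cannot
be read back, one can apply Lemma~\ref{long} along the whole word, once for each
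group of $\log\log n$ consecutive classes. This lists all runs in polylogarithmic
space and $O(n\log n/\log\log n)$ time. We do not know whether linear time is
possible for a deterministic algorithm in that setting.

\begin{thebibliography}{99}

\bibitem{BCT}
G.~Badkobeh, M.~Crochemore, and C.~Toopsuwan.
Computing the maximal-exponent repeats of an overlap-free string in linear time.
In {\em Proc. SPIRE}, 2012.

\bibitem{Runs}
H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, and K.~Tsuruta.
The ``runs'' theorem.
{\em SIAM J. Comput.}, 46(5):1501--1514, 2017.

\bibitem{BGP}
O.~Birenzwige, S.~Golan, and E.~Porat.
Locally consistent parsing for text indexing in small space.
In {\em Proc. SODA}, 2020.

\bibitem{Bre}
D.~Breslauer.
{\em Efficient String Algorithmics}.
PhD thesis, Columbia University, 1992.

\bibitem{Cro86}
M.~Crochemore.
Transducers and repetitions.
{\em Theoret. Comput. Sci.}, 45:63--86, 1986.

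\bibitem{CKK}
M.~Crochemore, R.~Kolpakov, and G.~Kucherov.
Optimal searching of gapped repeats in a word.
arXiv:1509.01221, 2015. Published as: Optimal bounds for computing
$\alpha$-gapped repeats, in {\em Proc. LATA}, 2016.

\bibitem{CP}
M.~Crochemore and D.~Perrin.
Two-way string-matching.
{\em J. ACM}, 38(3), 1991.

\bibitem{EF}
J.~Ellert and J.~Fischer.
Linear time runs over general ordered alphabets.
In {\em Proc. ICALP}, 2021.

\bibitem{EGG}
J.~Ellert, P.~Gawrychowski, and G.~Gourdel.
Optimal square detection over general alphabets.
In {\em Proc. SODA}, 2023.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
{\em Proc. Amer. Math. Soc.}, 16(1):109--114, 1965.

\bibitem{FGGK}
J.~Fischer, T.~Gagie, P.~Gawrychowski, and T.~Kociumaka.
Approximating LZ77 via small-space multiple-pattern matching.
In {\em Proc. ESA}, 2015.

\bibitem{GS}
Z.~Galil and J.~Seiferas.
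Time-space-optimal string matching.
{\em J. Comput. System Sci.}, 26(3):280--294, 1983.

\bibitem{GKP}
L.~G\k{a}sieniec, R.~Kolpakov, and I.~Potapov.
Space efficient search for maximal repetitions.
{\em Theoret. Comput. Sci.}, 339(1):35--48, 2005.

\bibitem{GIIKM}
P.~Gawrychowski, T.~I, S.~Inenaga, D.~K\"oppl, and F.~Manea.
Tighter bounds and optimal algorithms for all maximal $\alpha$-gapped repeats and
palindromes.
{\em Theory Comput. Syst.}, 62(1):162--191, 2018.

\bibitem{IK}
T.~I and D.~K\"oppl.
Improved upper bounds on all maximal $\alpha$-gapped repeats and palindromes.
{\em Theoret. Comput. Sci.}, 753:1--15, 2019. arXiv:1802.10355.

\bibitem{KeK}
D.~Kempa and T.~Kociumaka.
String synchronizing sets: sublinear-time BWT construction and optimal LCE data
structure.
In {\em Proc. STOC}, pages 756--767, 2019.

\bibitem{KK}
R.~Kolpakov and G.~Kucherov.
Finding maximal repetitions in a word in linear time.
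In {\em Proc. FOCS}, pages 596--604, 1999.

\bibitem{KPPK}
R.~Kolpakov, M.~Podolskiy, M.~Posypkin, and N.~Khrapov.
Searching of gapped repeats and subrepetitions in a word.
arXiv:1309.4055, 2013.

\bibitem{KS}
D.~Kosolobov and N.~Sivukhin.
Construction of sparse suffix trees and LCE indexes in optimal time and
deterministic space.
In {\em Proc. CPM}, 2024.

\bibitem{Main}
M.~G. Main.
Detecting leftmost maximal periodicities.
{\em Discrete Appl. Math.}, 25:145--153, 1989.

\bibitem{ML}
M.~G. Main and R.~J. Lorentz.
An $O(n\log n)$ algorithm for finding all repetitions in a string.
{\em J. Algorithms}, 5(3):422--432, 1984.

\bibitem{MM}
U.~Manber and G.~Myers.
Suffix arrays: a new method for on-line string searches.
{\em SIAM J. Comput.}, 22(5):935--948, 1993.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
In {\em Proc. FOCS}, 2014.

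\bibitem{Tan}
Y.~Tanimura, Y.~Fujishige, T.~I, S.~Inenaga, H.~Bannai, and M.~Takeda.
A faster algorithm for computing maximal $\alpha$-gapped repeats in a string.
In {\em Proc. SPIRE}, 2015.

\end{thebibliography}

\end{document}
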